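# Uniform and convergent phase-space propagation of field correlations through grazing incidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlation function radiated by a random planar source is commonly approximated by moving the source Wigner function along rays and damping its evanescent part. The corrections to this rule are singular at grazing incidence. We construct explicit approximations of every order and prove error bounds that are uniform in the distance from the source. For Gauss-Schell sources in three dimensions the approximations converge geometrically to the exact correlation function, at any wavelength and any degree of coherence short of complete coherence. We find that the basic rule has an error of exactly second order in the ratio of wavelength to source scale, and that the Airy correction reduces its uniform accuracy to at most first order. The construction also covers normal and magnetic field components and reflection from a plane mirror.

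## I. INTRODUCTION

Emissions from circuit boards and other complex devices are best described statistically, by a two-point correlation function (CF) measured close to the device. Such sources vary on the scale of a wavelength. They therefore radiate at all angles and have strong evanescent fields, and a useful propagation rule has to handle both.

Gradoni, Creagh, Tanner, Smartt and Thomas [1] addressed this problem with the Wigner distribution function (WDF). Expanding the exact WDF propagator, they obtained Frobenius-Perron (FP) transport along rays, an Airy kernel at the next order, and exponential damping of evanescent components. Later work treated magnetic components and polarisation [2,3], diffusion-like spreading of strongly evanescent fields [4], and diffraction at edges [5]. The expansion in [1] is formal, and its coefficients diverge at the boundary between propagating and evanescent waves.

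Related results in optics include the radiometric limit [6] and its corrections [7], ray representations of fields without evanescent components [8,9], and Wigner functions for evanescent waves [10]. The van Cittert-Zernike theorem (VCZT) has been extended to the deep Fresnel region [11] and used for wide-angle propagation [12]. Rigorous high-frequency limits for sources on submanifolds are known in the sense of weak convergence [13,14]. To our knowledge, none of these works gives a ray expansion for a source with grazing and evanescent components whose remainder is controlled at all distances.

In this paper we give such an expansion to every order. The evanescent corrections are made finite by a simple subtraction at grazing incidence, which we prove to be the correct one. We also show that the series converges for the Gauss-Schell model in three dimensions.

Two ideas are borrowed. The two-scale expansion of a convolution through the moments of its kernel is standard [15,16]. It is also known that the evanescent part of a field amplitude has an algebraic tail which can cancel against part of the propagating waves [17]. The new ingredients are an exact formula for the required moments and estimates that are uniform in distance.

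Section II fixes the notation and Sec. III states and proves the error bounds. Section IV treats convergence, the VCZT, the Airy kernel and vector fields. Section V treats reflection.

## II. PHASE-SPACE DESCRIPTION OF THE RADIATED FIELD

We measure lengths in units of $1/k$. A random source $f$ lies in the plane $z=0$, which has dimension $d=1$ or $2$. Its CF and WDF are

$$
g(y,\sigma)=\langle f(y+\sigma/2)f^*(y-\sigma/2)\rangle,\qquad W_0(y,p)=\int e^{-ip\cdot\sigma}g(y,\sigma)\,d\sigma .
$$

Let $T(p)=\sqrt{1-|p|^2}$ for $|p|<1$, and $T=i\kappa$ with $\kappa=\sqrt{|p|^2-1}$ for $|p|>1$. A field component in $z>0$ has the form

$$
\psi(x,z)=(2\pi)^{-d}\int \frac{m(p,T)}{T}\,e^{ip\cdot x+izT}\hat f(p)\,dp=\int K(x-y,z)f(y)\,dy, \tag{1}
$$

where $m$ is a polynomial. The choice $m=T$ gives a field with boundary value $f$, as in [1]. Other polynomials give the normal and magnetic components, and the fields of surface currents. For a source with several components, $g$ runs over their cross-correlations and the results below are added.

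Given two components $\psi_\pm$ with polynomials $m_\pm$, we seek

$$
\Gamma=\langle\psi_+(x+s/2,z+\zeta/2)\,\psi_-^*(x-s/2,z-\zeta/2)\rangle,\qquad z>|\zeta|/2 .
$$

We call $m_\pm=T$, $\zeta=0$ the *scalar case*.

Put $r=(X,z)$ and $\rho=(\tau,\zeta)$. Let $K_\pm$ be the two kernels evaluated at $r\pm\rho/2$, and let $\mathcal K=K_+K_-^*$. Then, exactly,

$$
\Gamma=\iint g(x-X,s-\tau)\,\mathcal K\,dX\,d\tau,\qquad \mathcal K=(2\pi)^{-2d}\iint e^{iq\cdot X+ip\cdot\tau}S(p,q)\,dp\,dq. \tag{2}
$$

Here, with $p_\pm=p\pm q/2$ and $T_\pm=T(p_\pm)$,

$$
S=\frac{m_+(p_+,T_+)\,m_-(p_-,T_-)^*}{T_+T_-^*}\;e^{i(z+\zeta/2)T_+-i(z-\zeta/2)T_-^*}. \tag{3}
$$

In the scalar case $S=e^{iz\Delta T}$, with $\Delta T=T_+-T_-^*$. This is the Fourier transform of the exact WDF propagator of [1].

We assume that the source varies on a scale $\ell=1/\epsilon$ near the point $x$. For the approximation of order $N$ this means

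$$
|g(y,\sigma)|\le\chi(y)h(\sigma),\qquad |\partial_y^\alpha g(y,\sigma)|\le \ell^{-|\alpha|}h(\sigma)\quad\text{for }|y-x|\le\ell,\ |\alpha|\le N+1. \tag{4}
$$

The envelope $0\le\chi\le1$ is integrable, and $h$ has finite moments of all orders. All kernel estimates below are pointwise in $\tau$, so $h$ may contain a delta function, as it does for an uncorrelated source. Sharp edges are allowed at distances greater than $\ell$ from $x$. Nothing is assumed to vanish at $|p|=1$.

## III. UNIFORM RAY TRACING APPROXIMATIONS

### A. Ray terms, evanescent terms and error bounds

Write $R=|r|$ and $\omega=r/R=(p,T)$. For $m=1$ the kernel is $\frac12H_0^{(1)}(R)$ if $d=1$ and $e^{iR}/(2\pi iR)$ if $d=2$. The general kernel follows by applying $m(-i\nabla)$. Hankel's expansion [18] has a remainder of the order of the first omitted term and may be differentiated term by term. For $R\ge1/2$ it gives

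$$
K=(2\pi iR)^{-d/2}e^{iR}B(\omega,1/R),\qquad B(\omega,t)\sim\sum_{j\ge0}B_j(\omega)t^j, \tag{5}
$$

with polynomials $B_j$ and $B_0=m$.

Set $t=1/R$, $\mu=\omega\cdot\rho$, $n_\pm=(1\pm t\mu+t^2|\rho|^2/4)^{1/2}$ and $\omega_\pm=(\omega\pm t\rho/2)/n_\pm$. Then $\mathcal K=(2\pi R)^{-d}F(t)$, where

$$
F(t)=(n_+n_-)^{-d/2}e^{i(n_+-n_-)/t}B_+(\omega_+,t/n_+)B_-^*(\omega_-,t/n_-)\sim e^{i\mu}\sum_{n\ge0}Q_n(\omega,\rho)\,t^n. \tag{6}
$$

The star conjugates the coefficients of $B_-$. Equation (6) defines polynomials $Q_n$, with $Q_0=m_+m_-^*$. We put

$$
\mathcal K_n=(2\pi)^{-d}R^{-d-n}e^{i\mu}Q_n,\qquad \mathcal D_N=\mathcal K-\sum_{n\le N}\mathcal K_n .
$$

The *ray part* is obtained by replacing $\mathcal K$ in (2) with $\sum_{n\le N}\mathcal K_n$. Using $X=zp/T$ and $dp=z^2R^{-d-2}dX$, it reads

$$
\Gamma_{\rm ray}^{(N)}=(2\pi)^{-d}\sum_{n=0}^N\int_{|p|<1}\frac{e^{i\zeta T}}{T^2}\Big(\frac Tz\Big)^{n}Q_n\big(\omega,(-i\nabla_{p'},\zeta)\big)\Big[e^{ip'\cdot s}W_0\Big(x-\frac{zp}T,p'\Big)\Big]_{p'=p}dp. \tag{7}
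$$

Every term uses the same rays as the FP approximation.

For $|p|>1$ we expand $S=e^{-2z\kappa}\sum_lS_l(p,q)$, with $S_l$ homogeneous of degree $l$ in $q$. Each $S_l$ is a polynomial in $z,p,\kappa,1/\kappa$. It has degree at most $l$ in $z$ and a pole of order at most $2l+2$ at $\kappa=0$.

These poles are removed as follows. Let $\Phi$ be a polynomial in $z$ whose coefficients have expansions in powers of $\kappa$ about zero. We write $\{\Phi\}_\nu$ for $\Phi$ with the finitely many terms $z^a\kappa^b$ having $b<a+\nu$ subtracted. The *evanescent part* is

$$
\Gamma_{\rm ev}^{(N)}=(2\pi)^{-d}\sum_{l=0}^N\int_0^\infty e^{-2z\kappa}\Big\{\kappa|p|^{d-2}\oint e^{ip\cdot s}S_l(p,-i\nabla_x)W_0(x,p)\,d\hat p\Big\}_{N-l}d\kappa. \tag{8}
$$

Here $p=\sqrt{1+\kappa^2}\,\hat p$, and $\oint$ runs over unit vectors $\hat p$. For $d=1$ it is a sum over $\hat p=\pm1$.

Let $\Gamma^{(N)}=\Gamma^{(N)}_{\rm ray}+\Gamma^{(N)}_{\rm ev}$, and define

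$$
H_N=\int h(\sigma)\,(1+|s-\sigma|^2+\zeta^2)^{3(N+1)/4}d\sigma .
$$

Our main results are the following.

**(i)** In the scalar case, under (4), for every odd $N$ and every $z>0$,

$$
|\Gamma-\Gamma^{(N)}|\le C_NH_N\,\epsilon^{N+1}. \tag{9}
$$

The constant depends only on $N$.

**(ii)** For arbitrary components, under (4), for every $N\ge0$ and all heights $z\pm\zeta/2\ge z_*>0$,

$$
|\Gamma-\Gamma^{(N)}|\le C\,H_N\,\epsilon^{N+1}\ln(2+1/\epsilon). \tag{10}
$$

The constant depends only on $N$, $m_\pm$ and $z_*$.

**(iii)** In the scalar case with $d=2$, let $g$ be a Gauss-Schell CF with widths $\sigma_s<2\sigma_x$. For every $s$ and every $\gamma>\sigma_s/2\sigma_x$ there is a constant $C$ such that, for all odd $N$,

$$
\sup_{x,\;z>0}|\Gamma-\Gamma^{(N)}|\le C\gamma^{N}. \tag{11}
$$

We now prove (i) and (ii) in three steps. Result (iii) is proved in Sec. IV A.

### B. Remainder of the kernel expansion

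Let $\Lambda=(1+|\rho|^2)^{1/2}$. We first show that

$$
|Q_n|\le C\Lambda^{3n/2},\qquad |\mathcal D_N|\le C\Lambda^{3(N+1)/2}R^{-d-N-1}\quad\text{for }R\ge\Lambda. \tag{12}
$$

For $R\ge\Lambda$ we may truncate $B_\pm$ after order $N$, with an error $O(t^{N+1})$ in $F$. With $\mu=|\rho|\cos\varphi$ we have

$$
n_\pm^2=\big(1\pm\tfrac12t|\rho|e^{i\varphi}\big)\big(1\pm\tfrac12t|\rho|e^{-i\varphi}\big). \tag{13}
$$

The truncated $F$ is therefore analytic for complex $|t|\le1/\Lambda$, and all its factors other than the exponential are bounded there. The function $(n_+-n_-)/t$ equals $|\rho|$ times a bounded, even, analytic function of $t|\rho|$. Hence it equals $\mu+O(|t|^2|\rho|^3)$, and $F$ is bounded on the disc $|t|\le\Lambda^{-3/2}$.

Cauchy's estimates now give the bound on $Q_n$, and the remainder bound for $t\le\frac12\Lambda^{-3/2}$. For the remaining real $t\le1/\Lambda$ the exponential has modulus one. There $F$ and each retained term are separately at most $C(t\Lambda^{3/2})^{N+1}$. This proves (12).

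For $m_\pm=T$ there is more structure. The kernel is $izH_1^{(1)}(R)/2R$ if $d=1$ and $z(1/R-i)e^{iR}/2\pi R^2$ if $d=2$. Thus $B=T\,\mathsf a(it)$, where the series $\mathsf a$ has real coefficients. For $d=1$, $\mathsf a(u)=1+\frac38u-\frac{15}{128}u^2+\cdots$. For $d=2$, $\mathsf a(u)=1+u$ exactly. It follows that

$$
F=\Big(T^2-\frac{t^2\zeta^2}4\Big)F_0,\qquad F_0=(n_+n_-)^{-d/2-1}e^{i(n_+-n_-)/t}\,\mathsf a(it/n_+)\,\mathsf a(-it/n_-). \tag{14}
$$

Reversing the sign of $t$ exchanges $n_+$ and $n_-$. So $F_0$ is even, and all odd $Q_n$ vanish. Expansion gives $Q_0=T^2$ and $Q_2=T^2P-\zeta^2/4$, where

$$
P=\frac{d(d+2)}8(1-i\mu)-\frac{d+2}8\big(|\rho|^2-2\mu^2\big)-\frac{i\mu}8\big(|\rho|^2-\mu^2\big). \tag{15}
$$

In the scalar case we apply the argument above to $F_0$. Both bounds in (12) then gain the factor $T^2=z^2/R^2$.

### C. Moments of the remainder

Fix $\rho$ and a multi-index $\alpha$ with $l=|\alpha|\le N$. By (12), the moment $M_\alpha(z)=\int X^\alpha\mathcal D_N\,dX$ exists and is $O(z^{l-N-1})$ as $z\to\infty$. We claim that it is given exactly by evanescent waves:

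$$
M_\alpha=(2\pi)^{-d}\int_0^\infty e^{-2z\kappa}\Big\{\kappa|p|^{d-2}\oint e^{ip\cdot\tau}(i\partial_q)^\alpha S_l\,d\hat p\Big\}_{N-l}d\kappa. \tag{16}
$$

The proof differentiates in $z$ often enough to suppress both the propagating and the grazing region. Take $j=4(N+d+1)$.

At fixed $\rho$, each derivative of $\mathcal K$ with respect to $r$ gains a factor $1/R$ at large $R$, by (5) and (6). Thus $\partial_z^j\mathcal K=O(R^{-d-j})$, and its Fourier transform in $X$ is of class $C^{N+1}$. By (2), this transform equals, almost everywhere,

$$
J(q)=(2\pi)^{-d}\int e^{ip\cdot\tau}(i\Delta T)^jS\,dp .
$$

We compute its Taylor polynomial at $q=0$ by splitting the integral.

*The region $|p|^2\le1+|q|^{1/2}$.* Both $T_\pm$ lie in the closed first quadrant, so $|T_+-T_-|^2\le|T_+^2-T_-^2|=2|p\cdot q|$. Also $\operatorname{Im}T_-\le C|q|^{1/4}$. Hence $|\Delta T|\le C|q|^{1/4}$. Moreover $|S|\le C/|T_+T_-|$, which is locally integrable in $(p_+,p_-)$. The contribution of this region to $J$ therefore has $L^1$ norm $O(\delta^{j/4})$ on the ball $|q|\le\delta$.

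*The region $\kappa^2>|q|^{1/2}$.* Here $T_\pm=i\kappa_\pm$, with $\kappa_\pm^2=\kappa^2\pm p\cdot q+q\cdot q/4$. For complex $|q|\le\kappa^2/4|p|$ we have $|\kappa_\pm^2-\kappa^2|\le\kappa^2/2$. On this ball $(i\Delta T)^jS$ is analytic in $q$ and bounded by $C\kappa^{j-2}e^{-c\kappa}$ for some $c>0$. By Cauchy's estimates, its Taylor remainder of order $N$ is at most

$$
C\,(|q||p|/\kappa^2)^{N+1}\kappa^{j-2}e^{-c\kappa}.
$$

Since $dp=\kappa|p|^{d-2}d\kappa\,d\hat p$, this integrates to $O(|q|^{N+1})$. Extending the integral of the Taylor polynomial over the omitted strip $0<\kappa\le|q|^{1/4}$ costs $O(|q|^{j/4})$.

All these errors have $L^1$ norm $O(\delta^{N+d+1})$ on $|q|\le\delta$. No nonzero polynomial of degree at most $N$ has this property. The Taylor coefficients of $J$ are thus identified, and

$$
\int X^\alpha\partial_z^j\mathcal K\,dX=(2\pi)^{-d}\int_{|p|>1}e^{ip\cdot\tau}\,\partial_z^j\big[e^{-2z\kappa}(i\partial_q)^\alpha S_l\big]dp. \tag{17}
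$$

Let $\widetilde M_\alpha$ be the right side of (16). After the subtraction, the coefficient of $z^a$ is $O(\kappa^{a+N-l})$ at $\kappa=0$ and grows at most polynomially. Hence $\widetilde M_\alpha=O(z^{l-N-1})$ as well.

Now compare $j$-th derivatives in $z$. By homogeneity, $\partial_z^jM_\alpha$ equals (17) minus constant multiples of $z^{l-n-j}$ with $n\le N$. Similarly, $\partial_z^j\widetilde M_\alpha$ equals (17) minus multiples of

$$
\int_0^\infty\partial_z^j\big(z^ae^{-2z\kappa}\big)\kappa^b\,d\kappa=\text{const}\times z^{a-b-1-j},
$$

one for each subtracted term. These integrals converge because $j-a+b\ge j-3N-1>0$. The subtraction rule gives $a-b-1\ge l-N$.

It follows that $M_\alpha-\widetilde M_\alpha$ is a finite combination of functions $z^e$ and $z^e\ln z$ with integers $e\ge l-N$. This includes the polynomial arising from the $j$ integrations, since $l-N\le0$. The difference is also $O(z^{l-N-1})$, so it vanishes. This proves (16).

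### D. Completion of the error bounds

We have $\Gamma-\Gamma^{(N)}_{\rm ray}=\iint g\,\mathcal D_N\,dX\,d\tau$. Write $g(x-X,\sigma)$ as its Taylor polynomial of degree $N$ in $X$ plus a remainder $g_N(X,\sigma)$. By (16) and $\int e^{ip\cdot\tau}g(x,s-\tau)\,d\tau=e^{ip\cdot s}W_0(x,p)$, the polynomial contributes exactly (8). The $\tau$ integral commutes with the subtraction because $h$ has finite moments. Therefore

$$
\Gamma-\Gamma^{(N)}=\iint g_N(X,s-\tau)\,\mathcal D_N\,dX\,d\tau. \tag{18}
$$

Condition (4) gives

$$
|g_N|\le Ch(\sigma)\,(|X|/\ell)^{N+1}\min(1,\ell/|X|). \tag{19}
$$

For (ii), split the $X$ integral at $R=\Lambda$. By (12) and (19), the outer part is at most $Ch\,\epsilon^{N+1}\Lambda^{3(N+1)/2}\ln(2+\ell)$. In the inner part, (12) gives $\int|X|^{N+1}|\mathcal K_n|\,dX\le C\Lambda^{N+1+n/2}$. Since both heights are at least $z_*$, we also have $|K_\pm|\le CR_\pm^{-d/2}$, where $R_\pm=|r\pm\rho/2|$. Hence $\int|X|^{N+1}|\mathcal K|\,dX\le C\Lambda^{N+1}\ln(2+\Lambda)$ there. Integration over $\tau$ proves (10).

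For (i) it suffices to show that, for all $z>0$,

$$
\int|X|^{N+1}|\mathcal D_N|\,dX\le C\Lambda^{3(N+1)/2}. \tag{20}
$$

The outer part and the inner terms $\mathcal K_n$ now carry the weight $z^2R^{-d-2}$. Its integral over $X$ is the volume of the ball $|p|<1$, whatever the value of $z$. These parts therefore satisfy (20). The remaining term is controlled by

$$
\int_{R\le\Lambda'}|X|^2|\mathcal K|\,dX\le C\Lambda'^2\qquad\text{for any }\Lambda'\ge\max(1,|\tau|/2). \tag{21}
$$

To prove (21), note that $|K_\pm|\le Cz(R_\pm^{-d-1}+R_\pm^{-d/2-1})$ and $|X|\le\max R_\pm\le2\Lambda'$. Where $R_+\ge R_-$, the conditions $z\le R_+$ and $d\le2$ give $|X|^2|K_+|\le C\Lambda'^{\,2-d/2}$. The integral of $|K_-|$ over this region is at most $C\Lambda'^{\,d/2}$. The region $R_-\ge R_+$ is symmetric.

Taking $\Lambda'=\Lambda$ and using $|X|^{N-1}\le\Lambda^{N-1}$ gives (20), and hence (9).

## IV. RADIATION INTO FREE SPACE

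### A. Convergence for the Gauss-Schell model

Let $d=2$ and

$$
g(y,\sigma)=I_0\exp\Big(-\frac{|y|^2}{2\sigma_x^2}-\frac{|\sigma|^2}{2\sigma_s^2}\Big).
$$

This is a valid CF precisely when $\sigma_s\le2\sigma_x$, and equality describes a fully coherent Gaussian beam [19]. Result (iii) thus covers every partially coherent member of the family, with no condition on the wavelength.

To prove it we track the dependence on $N$ in (20). Fix $\theta>1$ and let $\Lambda_\theta=\max(1,\theta|\tau|/2)$. For $d=2$, Eq. (14) is exact. By (13), $1-1/\theta\le|n_\pm|\le2$ on the disc $|t||\tau|\le2/\theta$. The maximum principle then gives $|(n_+-n_-)/t|\le2\theta|\tau|$ on that disc. Hence

$$
|F_0(t)|\le A:=C_\theta e^{2\theta|\tau|}\qquad\text{for }|t|\le1/\Lambda_\theta ,
$$

and the $n$-th Taylor coefficient of $F_0$ is at most $A\Lambda_\theta^n$.

For $R\ge\theta\Lambda_\theta$, summing the tail of the series gives $|\mathcal D_N|\le C_\theta Az^2R^{-4}(\Lambda_\theta/R)^{N+1}$. For smaller $R$, each $|X|^{N+1}|\mathcal K_n|$ is at most $Az^2R^{-4}(\theta\Lambda_\theta)^{N+1}$, and (21) applies with $\Lambda'=\theta\Lambda_\theta$. Writing $M=N+1$, we obtain

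$$
\int|X|^{M}|\mathcal D_N|\,dX\le C_\theta\,M\,e^{2\theta|\tau|}(\theta\Lambda_\theta)^{M}. \tag{22}
$$

The Gaussian profile is the Fourier transform of a normal density, and the $M$-th absolute moment of a standard normal variable is at most $\sqrt{M!}$. Taylor's theorem therefore gives

$$
|g_N|\le I_0e^{-|\sigma|^2/2\sigma_s^2}\,\frac{(|X|/\sigma_x)^M}{\sqrt{M!}}
$$

for all $x$. We insert this and (22) in (18), and use $u^M/\sqrt{M!}\le e^{u^2/2}$ with $u=\theta\Lambda_\theta/\gamma\sigma_x$. The result is

$$
|\Gamma-\Gamma^{(N)}|\le C_\theta I_0\,M\gamma^M\int\exp\Big(-\frac{|s-\tau|^2}{2\sigma_s^2}+2\theta|\tau|+\frac{\theta^2\Lambda_\theta^2}{2\gamma^2\sigma_x^2}\Big)d\tau .
$$

The integral converges when $\gamma>\theta^2\sigma_s/2\sigma_x$. We may take $\theta$ arbitrarily close to one, and absorb the factor $M$ by an arbitrarily small increase of $\gamma$. This proves (11).

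### B. Second and fourth order rules and the van Cittert-Zernike theorem

In the scalar case $S_0=1$, the odd $S_l$ vanish, and

$$
S_2=-\frac z4\Big(\frac{|q|^2}{\kappa}-\frac{(p\cdot q)^2}{\kappa^3}\Big).
$$

Nothing is subtracted for $N=1$, so

$$
(2\pi)^d\,\Gamma^{(1)}=\int_{|p|<1}e^{ip\cdot s}W_0\Big(x-\frac{zp}T,p\Big)dp+\int_{|p|>1}e^{ip\cdot s-2z\kappa}W_0(x,p)\,dp. \tag{23}
$$

This is the FP and evanescent rule of [1]. By (9), its error is $O(\epsilon^2)$ at all distances. This gives a reason for the good agreement reported in [1] far from the paraxial regime.

The exponent two is sharp. Take $d=2$, $s=0$ and $g=I(\epsilon y)\delta(\sigma)$, with $I$ smooth and rapidly decreasing. Then $\mathcal D_1=z^2/4\pi^2R^6$ and $\int|X|^2\mathcal D_1\,dX=1/8\pi$. Equation (18) gives, at fixed $z$,

$$
\Gamma-\Gamma^{(1)}=\frac{\epsilon^2}{32\pi}(\nabla^2I)(\epsilon x)+o(\epsilon^2).
$$

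To write out the next rule, define

$$
U(\kappa)=|p|^{d-2}\oint e^{ip\cdot s}W_0\,d\hat p,\qquad V(\kappa)=|p|^{d-2}\oint e^{ip\cdot s}\big[\kappa^2\nabla_x^2-(p\cdot\nabla_x)^2\big]W_0\,d\hat p .
$$

Equations (7), (8) and (15) give

$$
\begin{aligned}
(2\pi)^d\big(\Gamma^{(3)}-\Gamma^{(1)}\big)={}&\frac1{z^2}\int_{|p|<1}T^2P\Big[e^{ip'\cdot s}W_0\Big(x-\frac{zp}T,p'\Big)\Big]_{p'=p}dp-\frac{U(0)}{4z^2}\\
&+\frac z4\int_0^\infty e^{-2z\kappa}\,\frac{V(\kappa)-V(0)-\frac12\kappa^2V''(0)}{\kappa^2}\,d\kappa ,
\end{aligned} \tag{24}
$$

with $\tau$ replaced by $-i\nabla_{p'}$ in $P$. The error of $\Gamma^{(3)}$ is $O(\epsilon^4)$ for all $z>0$.

Far from the source the intensity itself is small, and a relative bound is more useful. Suppose that $\ell\ge1$ and $\int\chi\,dy\le C\ell^d$. Then

$$
|\Gamma-\Gamma^{(1)}|\le C\Big[\epsilon^2+\frac{(1+|s|)^3}{(\ell+z)^2}\Big]\min\big(1,(\ell/z)^d\big), \tag{25}
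$$

where $C$ now depends on $h$.

For $z\le\ell$ this is (9). For $z\ge\ell$ we have $|\mathcal D_1|\le C\Lambda^3z^{-d-2}$ for all $X$. This follows from Sec. III B when $R\ge\Lambda$, and from $|\mathcal K|+|\mathcal K_0|\le Cz^{-d}$ with $z<\Lambda$ otherwise. The ray part is therefore in error by at most $C(1+|s|)^3\ell^dz^{-d-2}$. The evanescent term is at most $Cz^{-2}\le C\epsilon^2(\ell/z)^d$. This proves (25).

The last factor in (25) is the scale of the ray intensity above the source. Over a coherence length, $|s|\lesssim1+z/\ell$, the error relative to this scale is $O(\epsilon^2(1+z/\ell))$. The non-paraxial VCZT of [1] thus holds, with a remainder bound, from the source plane through all $z\ll k^2\ell^3$ in physical units. This range extends well beyond the Fraunhofer distance $k\ell^2$.

### C. The Airy correction

For $d=1$, the Airy kernel of [1] replaces $S$ in the region $|p|<1$ by

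$$
\exp\Big(-\frac{izqp}T-\frac{izq^3p}{8T^5}\Big).
$$

Let $\Gamma^{\rm Ai}$ be (23) with this replacement. Take $W_0=I(\epsilon y)w(p)$, with $I$ and $w$ smooth and rapidly decreasing, and put $s=0$ and $x=Y/\epsilon$. Assume that the source emits at grazing incidence, so that $E=I(Y)[w(1)+w(-1)]\ne0$. We show that

$$
\liminf_{\epsilon\to0}\;\epsilon^{-1}\sup_{z>0}|\Gamma^{\rm Ai}-\Gamma|>0. \tag{26}
$$

With $q=\epsilon\xi$ we have

$$
\Gamma^{\rm Ai}-\Gamma^{(1)}=\frac1{4\pi^2}\int d\xi\,\hat I(\xi)e^{i\xi Y}\int_{-1}^1w(p)\,e^{-izqp/T}\big(e^{-izq^3p/8T^5}-1\big)dp .
$$

Set $z=\eta\epsilon^{-1/2}$ with $\eta$ fixed. The interval $|p|\le1/2$ contributes $O(\epsilon^{5/2})$. On the rest put $T=\epsilon^{1/2}u$, so that $|dp|=\epsilon u\,du/|p|$. After removal of the factor $\epsilon$, the inner integrand is dominated by $Cu\min(1,\eta|\xi|^3u^{-5})$. Hence

$$
\lim_{\epsilon\to0}\frac{\Gamma^{\rm Ai}-\Gamma^{(1)}}\epsilon=\frac1{4\pi^2}\int\hat I(\xi)e^{i\xi Y}\sum_\pm w(\pm1)\,\mathcal A(\pm\xi)\,d\xi, \tag{27}
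$$

where

$$
\mathcal A(\xi)=\int_0^\infty u\,e^{-i\eta\xi/u}\big(e^{-i\eta\xi^3/8u^5}-1\big)du,\qquad \mathcal A(-\xi)=\mathcal A(\xi)^* .
$$

For $\xi>0$, substitute $v=\eta\xi/u$ and $\beta=1/8\eta^4\xi^2$. This gives

$$
8\eta^2\mathcal A=\int_0^\infty e^{-iv}\,\frac{e^{-i\beta v^5}-1}{\beta v^3}\,dv .
$$

Rotate the contour to $\arg v=-\pi/10$. The integrand is then bounded by $|v|^2e^{-|v|\sin(\pi/10)}$ for every $\beta$, and the integral tends to $2$ as $\beta\to0$.

By dominated convergence, (27) is asymptotic to $E/8\pi\eta^2$ as $\eta\to\infty$. It is therefore nonzero for large fixed $\eta$. Since $\Gamma-\Gamma^{(1)}=O(\epsilon^2)$, Eq. (26) follows.

The spurious term $\epsilon E/8\pi\eta^2=E/8\pi z^2$ is exactly the large-$z$ tail of the evanescent integral in (23). The Airy kernel counts this tail a second time. In (24) the double counting is removed by the term $-U(0)/4z^2$.

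### D. Normal and magnetic components

For general components, (8) with $N=0$ becomes

$$
\Gamma^{(0)}_{\rm ev}=(2\pi)^{-d}\int_0^\infty e^{-2z\kappa}\,\frac{Z(\kappa)-Z(0)}\kappa\,d\kappa,\qquad Z=|p|^{d-2}\oint m_+m_-^*\,e^{ip\cdot s}W_0\,d\hat p, \tag{28}
$$

with $m_\pm$ evaluated at $(p,i\kappa)$. Plain exponential damping would omit the term $Z(0)$, and the integral would diverge whenever $Z(0)\neq0$. With the subtraction, the error of $\Gamma^{(0)}$ is $O(\epsilon\ln(1/\epsilon))$, and higher orders follow from (10).

As an example, take $d=2$ and two mutually uncorrelated tangential electric components, each with $g=I(\epsilon y)\delta(\sigma)$. The normal component has $m=-p_j$ for the source component $j$. At $s=0$, $\zeta=0$ the sum over $j$ gives $Z=2\pi(1+\kappa^2)I$, so

$$
\langle|E_z|^2\rangle=\frac1{4\pi^2}\int I\big(\epsilon(x-X)\big)\frac{|X|^2}{R^4}\,dX+\frac{I(\epsilon x)}{8\pi z^2}+O\big(\epsilon\ln(1/\epsilon)\big).
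$$

This can be checked against the exact kernel, which is $|X|^2(R^{-4}+R^{-6})/4\pi^2$. Its second term integrates to $1/8\pi z^2$, as (28) predicts.

## V. REFLECTION FROM A PLANE MIRROR

As in [1], we place a perfect conductor at $z=L$ and neglect further reflection from the source plane. At height $z_1=L-\Delta$ the field is $\psi(x,z_1)-\psi(x,z_2)$, where $z_2=L+\Delta$ and $m=T$. Its CF $\Gamma_{\rm mir}$ consists of two scalar terms and two interference terms. The latter have $z=L$ and $\zeta=\pm2\Delta$.

We apply (10) with $N=1$ and $z_1\ge z_*$. By (14), $Q_1=0$. The evanescent coefficient $S_1=-\zeta\,p\cdot q/2\kappa$ is odd in $\zeta$, so it cancels between the two interference terms. For fixed $s$ and $\Delta$ we obtain

$$
\Gamma_{\rm mir}=(2\pi)^{-d}\int e^{ip\cdot s}\,\mathcal W\,dp+O\big(\epsilon^2\ln(1/\epsilon)\big), \tag{29}
$$

uniformly in $L$, where

$$
\mathcal W=\begin{cases}\displaystyle\sum_{i=1,2}W_0\Big(x-\frac{z_ip}T,p\Big)-2\cos(2\Delta T)\,W_0\Big(x-\frac{Lp}T,p\Big),&|p|<1,\\[3mm]\big(e^{-z_1\kappa}-e^{-z_2\kappa}\big)^2W_0(x,p),&|p|>1.\end{cases}
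$$

The first line is the FP formula of [1]. The second line is the evanescent term needed for the bound to hold.

The logarithm in (10) and (29) cannot be removed. Take the uncorrelated source of Sec. IV B, with $s=0$ and fixed heights. In each interference term, $Q_2=T^2P-\zeta^2/4$ gives

$$
\mathcal D_1=-\frac{\zeta^2}{16\pi^2R^4}+O(R^{-5})\qquad\text{as }|X|\to\infty .
$$

Insert this in (18) and split the integral at $|X|=\ell$. The error of that term is $-\zeta^2\epsilon^2\ln(1/\epsilon)\nabla^2I/32\pi+O(\epsilon^2)$. The error in (29) is therefore

$$
\frac{\Delta^2}{4\pi}\,(\nabla^2I)(\epsilon x)\,\epsilon^2\ln(1/\epsilon)+O(\epsilon^2).
$$

## VI. CONCLUSION

We have extended the phase-space rules of [1] to an explicit hierarchy, Eqs. (7) and (8), with error bounds at every order that are uniform in distance. Only straight rays and local evanescent integrals are needed. Grazing incidence is accounted for by the subtraction in (8), without a separate boundary layer.

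For scalar fields, the basic rule is accurate to exactly second order, Eq. (24) is accurate to fourth order, and the Airy kernel is at best first order when the source emits at grazing incidence. For partially coherent Gauss-Schell sources in three dimensions, the hierarchy converges to the exact CF.

The bounds concern the CF, and their constants grow with the separation of the two points. They do not assert pointwise accuracy of the WDF at $|p|=1$. Convergence has been proved only in the setting of (iii). Curved boundaries and repeated reflections remain to be treated.
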